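\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Circ}{\mathcal{C}}

\begin{document}

\title{Factorial Growth of Simplicial Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a simplicial set with a non-nilpotent rational cohomology class of degree two has at least $q!/C^q$ non-degenerate simplices of
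  dimension at most $q$, for some constant $C$. Hence the model of $\CP^\infty$ by circular permutations is the smallest one, up to an exponential
  factor. We also find a factorial bound for classes of any positive degree. It follows that all rational classes of positive degree on the classifying
  space of a finite category are nilpotent. In contrast, we construct a fundamental cycle of $\CP^n$ with only $2^{O(n\log\log n)}$ singular simplices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Every connected homotopy type is the classifying space of a monoid, by a theorem of McDuff \cite{mcduff}. Finite monoids already give spaces which
groups do not, for instance the $2$-sphere (see \cite{fiedorowicz}). The nerve of a finite monoid, or of a finite category, has at most exponentially
many simplices of dimension $q$. So it is natural to ask which spaces have a simplicial model of exponential growth, and how fast the models of the
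other spaces have to grow. For the basic facts on simplicial complexes and cup products, see \cite{hatcher}.

The first test case is $\CP^\infty$. It has one cell in each even dimension, so Betti numbers give no obstruction. Its real analogue $\mathbb{RP}^\infty$
is the nerve of $\ZZ/2$, with $2^q$ simplices of dimension $q$. On the other hand, the smallest model of $\CP^\infty$ known to us has $q!$ simplices
of dimension $q$. This is the complex of circular permutations studied by Mn\"ev \cite{mnev}. For its relation to triangulated circle bundles, see
\cite{mnev_sharygin}. To our knowledge, it was not known whether a model of exponential growth exists.

One can ask a similar question about a single cycle. The least number of singular simplices in a fundamental cycle of a manifold is its weightless
simplicial volume, see \cite{loeh}. The fundamental cycles of $\CP^n$ known to us, such as the ones coming from products of spheres, have $n^{\Omega(n)}$
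simplices. For tori, Avvakumov and Karasev \cite{avvakumov_karasev} bound the size of a periodic triangulation from below by the rank of the
determinant tensor.

In this paper, we determine the least growth of a model of $\CP^\infty$ up to an exponential factor. The only property of $\CP^\infty$ that we use is
that it has a non-nilpotent rational class. Then we show that single cycles can be much smaller than factorial.

\subsection{Main results}

We work with $\Delta$-complexes, which include simplicial sets (see Section \ref{section:complexes}). Our main result is the following.

\begin{theorem}\label{theorem:degree_two}
  Let $X$ be a $\Delta$-complex, and let $q, B \geq 1$ be integers. Let $c$ be a $2$-cocycle on $X$ with values in $\{-B,\dots,B\}$. Suppose that
  $[c]^{q(q+1)} \neq 0$ in $H^*(X;\QQ)$. Then the number of simplices of $X$ of dimension at most $q$ is at least
  \begin{equation*}
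    \frac{q!}{(300B^2)^q}\text{.}
  \end{equation*}
\end{theorem}

\begin{corollary}\label{corollary:models}
  Let $X$ be a simplicial set with a non-nilpotent class in $H^2(X;\QQ)$, for instance a model of $\CP^\infty$. Then there is a constant $C$, depending
  on $X$, such that for all $q \geq 2$ there are at least $q!/C^q$ non-degenerate simplices of dimension at most $q$ in $X$.
\end{corollary}

The complex of circular permutations has at most $2\cdot q!$ simplices of dimension at most $q$, so the bound is sharp up to the factor $C^q$. Both
statements are proven in Section \ref{section:entropy}.

For classes of higher degree we get a weaker, but still factorial, bound by a different method.

\begin{theorem}\label{theorem:any_degree}
  Let $X$ be a $\Delta$-complex with finitely many simplices in each dimension. Suppose that $H^d(X;\QQ)$ contains a non-nilpotent class for some $d
  \geq 1$. Then for every $k \geq 1$ the complex $X$ has at least $k!$ simplices of dimension $(d+2)k-1$.
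\end{theorem}

\begin{corollary}\label{corollary:categories}
  If a $\Delta$-complex has at most $C^{q+1}$ simplices of dimension $q$ for all $q$, then each of its rational cohomology classes of positive degree
  is nilpotent. In particular, this holds for the classifying space of any finite category or finite monoid.
\end{corollary}

See Section \ref{section:higher_degree} for the proofs. The statements fail for coefficients in $\mathbb{F}_p$, see Example
\ref{example:positive_characteristic}.

In view of Theorem \ref{theorem:degree_two}, one could expect that a cycle on which $c^n$ does not vanish needs $n^{\Omega(n)}$ simplices. This turns out to
be false.

\begin{theorem}\label{theorem:small_cycles}
  Let $n \geq 1$. The fundamental class in $H_{2n}(\CP^n;\ZZ)$ is represented by an integer combination of at most
  \begin{equation*}
    e^n(\log_2 n + 3)^{2n}
  \end{equation*}
  singular simplices. Any cycle representing it has at least $n^{n-1}/(2^{n-1}(n-1)!)$ simplices.
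\end{theorem}

We prove the lower bound in Subsection \ref{subsection:lower_bound_cycles} and the upper bound in Section \ref{section:upper_bound}. The lower bound is
only exponential, and we do not know whether the true growth is superexponential. We also do not know whether the bound of Corollary
\ref{corollary:models} holds for classes of degree greater than two.

\section{Complexes and cocycles}\label{section:complexes}

Here we fix the notation. A \emph{$\Delta$-complex} (or semi-simplicial set) $X$ consists of sets $X_q$ of $q$-simplices and of face maps. The vertices
of $\sigma \in X_D$ are numbered $0,\dots,D$. For $a_0 < \dots < a_r$ we write $\sigma|_{a_0,\dots,a_r} \in X_r$ for the corresponding face. Different
faces of $\sigma$ may be equal in $X$. A point of the geometric realization $|X|$ is given by a pair $(\sigma,t)$, where $t = (t_0,\dots,t_D)$ is a
probability vector.

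A simplicial set becomes a $\Delta$-complex with the same cohomology ring if we forget the degeneracy maps. The cup product of cochains is given by the
usual formula. In particular, if $c$ has degree $d$, then
\begin{equation*}
  c^n(\sigma) = \prod_{i=1}^n c(\sigma|_{(i-1)d,\dots,id})\text{.}
\end{equation*}

\begin{definition}
  Let $c$ be a $d$-cocycle with rational values, and let $\sigma \in X_D$. We denote by $c_\sigma$ the alternating function on $\{0,\dots,D\}^{d+1}$ which
  is equal to $c(\sigma|_{a_0,\dots,a_d})$ on increasing tuples.
\end{definition}

For all $a_0,\dots,a_{d+1}$, not necessarily distinct, we have
\begin{equation}\label{equation:cocycle}
  \sum_{i=0}^{d+1}(-1)^i c_\sigma(a_0,\dots,\widehat{a_i},\dots,a_{d+1}) = 0\text{.}
\end{equation}
Indeed, the left-hand side is alternating, and it vanishes on increasing tuples.

\subsection{Circular permutations}\label{subsection:circular}

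Let $\Circ_q$ be the set of circular orders on $\{0,\dots,q\}$, i.e.\ of linear orders up to cyclic shifts. It has $q!$ elements. A face map deletes an
element and renumbers the remaining ones. This gives a $\Delta$-complex $\Circ$. With suitable degeneracies it is a simplicial set homotopy equivalent
to $\CP^\infty$, see \cite{mnev}. Our proofs do not use this fact.

Define a cochain $\chi$ by $\chi(0,1,2) = 0$ and $\chi(0,2,1) = 1$. Take a linear order representing a simplex of $\Circ$. For $a < b$, let $\iota(a,b)$
be $1$ if $b$ precedes $a$ in this order, and $0$ otherwise. Checking the six cases, we see that the value of $\chi$ on the face $a < b < b'$ is
\begin{equation}\label{equation:inversions}
  \iota(a,b) + \iota(b,b') - \iota(a,b')\text{.}
\end{equation}
Hence $\chi$ is a cocycle.

\section{The line bundle of a cocycle}\label{section:line_bundle}

In this section $c$ is a $2$-cocycle on $X$ with integer values. We use it to place the vertices of each simplex on a circle. The construction is
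modelled on the bundles of metric polygons of Kontsevich \cite{kontsevich}, see also \cite{mnev_sharygin}.

\subsection{Construction}

For a point $(\sigma,t)$ and vertices $a,a'$ of $\sigma$, let
\begin{equation*}
  u(t;a,a') = \sum_b t_b\, c_\sigma(b,a,a')\text{.}
\end{equation*}
From Equation \eqref{equation:cocycle} we get
\begin{equation*}
  u(t;a,a') + u(t;a',a'') - u(t;a,a'') = c_\sigma(a,a',a'') \in \ZZ\text{.}
\end{equation*}
Therefore the space
\begin{equation*}
  \mathcal{L}_{(\sigma,t)} = \{ f \colon \{0,\dots,D\} \to \CC \mid f(a') = e^{2\pi i u(t;a,a')}f(a) \text{ for all } a,a' \}
\end{equation*}
is one-dimensional. It depends continuously on $t$. If $t$ lies in a face of $\sigma$, then restricting functions identifies this line with the line
defined using the face. So we obtain a complex line bundle $\mathcal{L}$ on $|X|$.

\begin{proposition}\label{proposition:chern_class}
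  The first Chern class of $\mathcal{L}$ is $\pm[c]$.
\end{proposition}
\begin{proof}
  On vertices and edges we have $u = 0$, so the constant function $1$ is a nowhere zero section over the $1$-skeleton. The first Chern class is
  represented by the obstruction cocycle of this section, see \cite[\S 12]{milnor_stasheff}. Take $\sigma \in X_2$ and trivialize $\mathcal{L}$ over it by
  $f \mapsto f(0)$. On the two edges containing the vertex $0$, our section becomes $1$. On the third edge we have $f(1) = 1$ and $u(t;0,1) = t_2
  c(\sigma)$, so the section becomes $e^{-2\pi i t_2 c(\sigma)}$. Its winding number along the boundary of $\sigma$ is $-c(\sigma)$.
\end{proof}

\subsection{An equidistributed point}

Fix $q \geq 1$ and put $p = q+1$. We cut a probability vector $t$ into $p$ consecutive parts of equal mass. Let $T_a = t_0 + \dots + t_a$ and $T_{-1} =
0$. For $j = 1,\dots,p$ set
\begin{equation*}
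  t^j_a = p \cdot \operatorname{length}\left([T_{a-1},T_a] \cap \left[\tfrac{j-1}{p},\tfrac{j}{p}\right]\right)\text{.}
\end{equation*}
Each $t^j$ is a probability vector. It depends continuously on $t$, and its definition is compatible with passing to faces. Moreover,
\begin{equation}\label{equation:slices}
  t = \frac{1}{p}\sum_{j=1}^p t^j\text{,} \qquad\text{and}\qquad t^j_a > 0,\ t^{j'}_{a'} > 0,\ j < j' \implies a \leq a'\text{.}
\end{equation}

\begin{proposition}\label{proposition:equidistribution}
  Suppose that $[c]^{q(q+1)} \neq 0$ in $H^*(X;\QQ)$. Then there are a point $(\sigma,t)$ and elements $x_a \in \RR/\ZZ$, one for each vertex $a$ of
  $\sigma$, such that
  \begin{enumerate}
    \item $x_{a'} - x_a = u(t;a,a')$ in $\RR/\ZZ$ for all $a,a'$,
    \item $\sum_a t^j_a e^{2\pi i l x_a} = 0$ for all $1 \leq j \leq p$ and $1 \leq l \leq q$.
  \end{enumerate}
\end{proposition}
\begin{proof}
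  The function $f \mapsto \sum_a t^j_a f(a)^l$ is homogeneous of degree $l$ on the fibres of $\mathcal{L}$, so it is a section of $\mathcal{L}^{-l}$.
  Together these functions form a section of
  \begin{equation*}
    \bigoplus_{j=1}^p\bigoplus_{l=1}^q \mathcal{L}^{-l}\text{.}
  \end{equation*}
  By Proposition \ref{proposition:chern_class}, the top Chern class of this bundle is $\pm(q!)^p[c]^{qp}$, which is non-zero. Hence the section vanishes
  at some point $(\sigma,t)$. Take $f \in \mathcal{L}_{(\sigma,t)}$ with $f(0) = 1$ and write $f(a) = e^{2\pi i x_a}$.
\end{proof}

For $x \in \RR/\ZZ$, let $\|x\|$ be the distance from $x$ to $0$.

\begin{lemma}\label{lemma:fejer}
  Let $\mu$ be a probability measure on $\RR/\ZZ$ whose Fourier coefficients of orders $1,\dots,q$ vanish. Then for any $y \in \RR/\ZZ$ and $0 < r \leq p$
  we have
  \begin{equation*}
    \int e^{-r\|x-y\|}\,d\mu(x) \leq \frac{8}{r}\text{.}
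  \end{equation*}
\end{lemma}
\begin{proof}
  The Fej\'er kernel $K(x) = \frac{1}{p}\left(\frac{\sin \pi p x}{\sin \pi x}\right)^2$ is a non-negative trigonometric polynomial of degree $q$ with
  constant term $1$. So each of its translates has integral $1$ with respect to $\mu$. We have $K(x) \geq 4p/\pi^2$ for $\|x\| \leq 1/(2p)$. It follows that
  every closed arc of length $1/p$ has measure at most $\pi^2/(4p) < 5/(2p)$. The points $x$ with $k/p \leq \|x-y\| \leq (k+1)/p$ lie in two such arcs.
  Hence the integral is at most
  \begin{equation*}
    \frac{5}{p}\sum_{k \geq 0}e^{-rk/p} = \frac{5}{p(1-e^{-r/p})} \leq \frac{5}{(1-e^{-1})r} \leq \frac{8}{r}\text{.}\qedhere
  \end{equation*}
\end{proof}

\section{Entropy bound}\label{section:entropy}

We now show that the simplex from Proposition \ref{proposition:equidistribution} has many different faces. We pick a face at random and estimate the
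entropy of the restriction of $c$ to it.

Let $X,c,B,q$ be as in Theorem \ref{theorem:degree_two}, and let $\sigma,t,(x_a)$ be given by Proposition \ref{proposition:equidistribution}. Choose
vertices $a_1,\dots,a_p$ of $\sigma$ independently, with $a_j$ distributed according to $t^j$. Independently of them, choose a uniformly random
permutation $\tau$ of $\{1,\dots,p\}$.

\begin{lemma}\label{lemma:collision}
  Let $1 \leq k \leq q$, and put $j = \tau(k+1)$. Given $\tau$ and $a_{\tau(1)},\dots,a_{\tau(k)}$, draw two independent vertices $a,a'$ according to
  $t^j$. Then the total probability that
  \begin{equation}\label{equation:collision}
    c_\sigma(b,b',a) = c_\sigma(b,b',a') \quad\text{for all } b,b' \in \{a_{\tau(1)},\dots,a_{\tau(k)}\}
  \end{equation}
  is at most $150B^2/k$.
\end{lemma}
\begin{proof}
  We condition on $j$, $a$ and $a'$. Let $g(b) = c_\sigma(b,a,a')$ and $\delta = \|x_a - x_{a'}\|$. Equation \eqref{equation:cocycle} for the tuple
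  $(b,b',a,a')$ reads
  \begin{equation*}
    g(b') - g(b) = c_\sigma(b,b',a) - c_\sigma(b,b',a')\text{.}
  \end{equation*}
  So \eqref{equation:collision} means that $g$ takes one value $v \in \{-B,\dots,B\}$ on all of $a_{\tau(1)},\dots,a_{\tau(k)}$.

  Fix $v$. The mean of $g$ with respect to $t$ is $u(t;a,a')$. By Proposition \ref{proposition:equidistribution}(1), its distance from any integer is at
  least $\delta$. Since $|g - v| \leq 2B$, the set where $g \neq v$ has $t$-measure at least $\delta/(2B)$. Let $s_i$ be the $t^i$-measure of the set where
  $g = v$. From \eqref{equation:slices} we get $\sum_{i \neq j}(1-s_i) \geq p\delta/(2B) - 1$. This sum is non-negative and $q < p$, so
  \begin{equation*}
    \frac{1}{q}\sum_{i \neq j}s_i \leq 1 - \frac{\delta}{2B} + \frac{1}{p}\text{.}
  \end{equation*}
  The set $\{\tau(1),\dots,\tau(k)\}$ is a uniformly random $k$-element subset of the $q$ indices different from $j$. The probability that $g = v$ on all
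  the $k$ vertices is the mean of $\prod s_i$ over such subsets. By Maclaurin's inequality, it is at most
  \begin{equation*}
    \Big(\frac{1}{q}\sum_{i \neq j}s_i\Big)^k \leq e\cdot e^{-k\delta/(2B)}\text{.}
  \end{equation*}

  There are at most $3B$ values of $v$. Finally, we average over $a$ using Lemma \ref{lemma:fejer} with $r = k/(2B)$. The lemma applies by Proposition
  \ref{proposition:equidistribution}(2). We get the bound $3B\cdot e\cdot 16B/k \leq 150B^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:degree_two}]
  Consider the random array
  \begin{equation*}
    P = \big(c_\sigma(a_i,a_j,a_l)\big)_{1 \leq i,j,l \leq p}\text{.}
  \end{equation*}
  Let $P_k$ be its part with $i,j,l \in \{\tau(1),\dots,\tau(k)\}$. We write $H$ for the Shannon entropy. The array $P$ is independent of $\tau$, and $P_k$ is
  a function of $\tau$ and $a_{\tau(1)},\dots,a_{\tau(k)}$. So the chain rule gives
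  \begin{equation*}
    H(P) \geq \sum_{k=1}^q H(P_{k+1} \mid \tau, P_k) \geq \sum_{k=1}^q H(P_{k+1} \mid \tau, a_{\tau(1)},\dots,a_{\tau(k)})\text{.}
  \end{equation*}
  By Jensen's inequality, a conditional entropy is at least minus the logarithm of the probability that two conditionally independent copies of the
  variable agree. If two such copies of $P_{k+1}$ agree, then \eqref{equation:collision} holds. Hence Lemma \ref{lemma:collision} gives
  \begin{equation*}
    H(P) \geq \sum_{k=1}^q \log\frac{k}{150B^2}\text{,}
  \end{equation*}
  and $P$ takes at least $q!/(150B^2)^q$ values.

  By \eqref{equation:slices}, we have $a_1 \leq \dots \leq a_p$. The array $P$ is determined by two things: the simplex of $X$ which is the face of $\sigma$
  spanned by these vertices, and the set of those $j$ for which $a_j = a_{j+1}$. The face has dimension at most $q$, and there are $2^q$ possible sets. The
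  theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:models}]
  If $X_2$ is infinite, then there are infinitely many non-degenerate simplices of dimension at most $2$, and we are done. Otherwise a non-zero multiple
  of our class is represented by a bounded cocycle with integer values, and Theorem \ref{theorem:degree_two} applies for every $q$. It remains to note that
  a non-degenerate $r$-simplex gives rise to $\binom{q+1}{r+1} \leq 2^{q+1}$ simplices of dimension at most $q$.
\end{proof}

\section{Classes of higher degree}\label{section:higher_degree}

In degree $d > 2$ there is no line bundle to use. Instead, we show that a non-zero power of a class gives a formula for the sign of a permutation. For
classes of degree one on a torus, a relation of this kind between cycles and the determinant is the subject of \cite{avvakumov_karasev}.

\subsection{Permuting the edges}

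For $\sigma \in X_r$, let $V_\sigma$ be the space of formal rational combinations of the vertices $[0],\dots,[r]$ whose coefficients sum to zero. It has
the basis $\varepsilon_i = [i] - [i-1]$, where $i = 1,\dots,r$. The space of a face of $\sigma$ is a subspace of $V_\sigma$. By a \emph{natural $D$-linear
form} we mean a family $\theta$ of $D$-linear forms $\theta_\sigma$ on the spaces $V_\sigma$ which is compatible with restriction to faces.

The next lemma is a version of the graded commutativity of the cup product. The cochain $\eta$ in its proof is an instance of Steenrod's cup-one product
\cite{steenrod}.

\begin{lemma}\label{lemma:antisymmetry}
  Let $\theta$ be a natural $D$-linear form, and let $z = \sum z_\sigma \sigma$ be a rational $D$-cycle. Then for any permutation $\pi$ of $\{1,\dots,D\}$
  \begin{equation*}
    \sum_\sigma z_\sigma\theta_\sigma(\varepsilon_{\pi(1)},\dots,\varepsilon_{\pi(D)}) = \sgn(\pi)\sum_\sigma
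    z_\sigma\theta_\sigma(\varepsilon_1,\dots,\varepsilon_D)\text{.}
  \end{equation*}
\end{lemma}
\begin{proof}
  Permuting the arguments of a natural form gives a natural form. So we may assume that $\pi$ is the transposition $(s,s+1)$. Let
  \begin{equation*}
    h(v_1,\dots,v_{D-1}) = \theta(v_1,\dots,v_s,v_s,\dots,v_{D-1})\text{,}
  \end{equation*}
  and let $\eta$ be the $(D-1)$-cochain with values $h(\var_{1},\dots,\varepsilon_{D-1})$, taken on the consecutive edges of a simplex. On a $D$-simplex,
  write $h_i = h(\varepsilon_1,\dots,\widehat{\varepsilon_i},\dots,\varepsilon_D)$. The value of $\eta$ on the $0$-th face is $h_1$, and on the $D$-th face it is
  $h_D$. For $0 < i < D$, its value on the $i$-th face is $h(\varepsilon_1,\dots,\varepsilon_i + \varepsilon_{i+1},\dots,\varepsilon_D)$. This is $h_i + h_{i+1}$
  if $i \neq s$. If $i = s$, there are also two mixed terms. In the alternating sum all the $h_i$ cancel, and the coboundary of $\eta$ is
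  \begin{equation*}
    (-1)^s\big(\theta(\dots,\varepsilon_s,\varepsilon_{s+1},\dots) + \theta(\dots,\varepsilon_{s+1},\varepsilon_s,\dots)\big)\text{.}
  \end{equation*}
  A coboundary vanishes on $z$, as desired.
\end{proof}

Let $c$ be a rational cocycle of degree $d \geq 2$, and let $n \geq 1$. Put $p_i = i(d-1)$. For $\sigma \in X_{nd}$ and $1 \leq i \leq n$, we call the $d$
vertices $p_{i-1},p_{i-1}+1,\dots,p_i$ the \emph{$i$-th block} of $\sigma$. For a vertex $w$ set
\begin{equation*}
  \Phi_\sigma(i,w) = c_\sigma(p_{i-1},\dots,p_i,w)\text{.}
\end{equation*}
Define an $n \times n$ matrix $A_\sigma$ by
\begin{equation*}
  A_\sigma(i,j) = \Phi_\sigma(i,p_n+j) - \Phi_\sigma(i,p_n+j-1)\text{.}
\end{equation*}

\begin{proposition}\label{proposition:sign}
  For any rational $nd$-cycle $z$ and any permutation $\rho$ of $\{1,\dots,n\}$ we have
  \begin{equation*}
    \sum_\sigma z_\sigma\prod_{i=1}^n A_\sigma(i,\rho(i)) = \pm\sgn(\rho)\,c^n(z)\text{,}
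  \end{equation*}
  where the sign $\pm$ depends only on $n$ and $d$.
\end{proposition}
\begin{proof}
  Extend $c_\sigma$ multilinearly to formal combinations of vertices. For $v_1,\dots,v_d \in V_\sigma$ put
  \begin{equation*}
    \hat{c}_\sigma(v_1,\dots,v_d) = c_\sigma([b],v_1,\dots,v_d)\text{.}
  \end{equation*}
  This does not depend on the vertex $b$. To see this, apply \eqref{equation:cocycle} to $([b],[b'],v_1,\dots,v_d)$. The terms omitting some $v_l$ vanish,
  because the coefficients of $v_l$ sum to zero. So $\hat{c}$ is a natural form. Since $c_\sigma$ is alternating, we have
  \begin{align*}
    \hat{c}_\sigma(\varepsilon_{a+1},\dots,\varepsilon_{a+d}) &= c_\sigma(a,\dots,a+d)\text{,}\\
    \hat{c}_\sigma(\varepsilon_{p_{i-1}+1},\dots,\varepsilon_{p_i},\varepsilon_{p_n+j}) &= A_\sigma(i,j)\text{.}
  \end{align*}
  Take $\theta = \hat{c}^{\otimes n}$. By the first equality, its value on the edges in their natural order is $c^n(\sigma)$. By the second one, the product in
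  the statement is its value on a permutation of the edges. The sign of this permutation is $\pm\sgn(\rho)$. Now use Lemma \ref{lemma:antisymmetry}.
\end{proof}

\subsection{Counting faces}

We use Proposition \ref{proposition:sign} to find a matrix $A_\sigma$ with a large non-zero minor in every cell of a grid. Passing from such a grid to
factorial growth by Ramsey's theorem is an idea from the theory of twin-width, see \cite{twinwidth}.

We need the following case of the product Ramsey theorem, see \cite[Section 5.1]{graham_rothschild_spencer}. For any $h$ and any finite set of colours
there is a $T$ with this property: if $|W|,|W'| \geq T$, then each colouring of $\binom{W}{2} \times W'$ is constant on $\binom{U}{2} \times U'$ for some
$h$-element subsets $U \subseteq W$ and $U' \subseteq W'$.

\begin{proof}[Proof of Theorem \ref{theorem:any_degree}]
  Classes of odd degree have square zero, so $d \geq 2$. Let $c$ be a cocycle representing our class. It takes finitely many values. Let $T$ be large enough
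  in terms of $k$ and the number of these values, and put $n = k^2T + k$. Choose a cycle $z$ with $c^n(z) \neq 0$.

  We call a pair $x = (r,s) \in \{1,\dots,k\}^2$ a cell. For each cell, choose $T$-element intervals $I_x, J_x \subseteq \{1,\dots,n\}$ such that
  \begin{itemize}
    \item the $I_x$ are pairwise disjoint, and so are the $J_x$,
    \item if $i \in I_{(r,s)}$, $i' \in I_{(r',s')}$ and $r < r'$, then $i + 2 \leq i'$,
    \item if $j \in J_{(r,s)}$, $j' \in J_{(r',s')}$ and $s < s'$, then $j < j'$.
  \end{itemize}

  \emph{Claim 1:} there is a $\sigma$ such that all the $I_x \times J_x$ submatrices of $A_\sigma$ are non-singular. Fix a permutation $\rho_0$ with
  $\rho_0(I_x) = J_x$ for all $x$. Consider the permutations $\rho$ which also have this property and agree with $\rho_0$ outside the sets $I_x$. Multiply the
  equality of Proposition \ref{proposition:sign} by $\sgn(\rho)$ and sum over these $\rho$. On the right-hand side we get $\pm(T!)^{k^2}c^n(z) \neq 0$. On the
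  left-hand side, the term of each $\sigma$ is a multiple of the product of the $k^2$ minors. This proves the claim.

  Fix such a $\sigma$, and let $W_x = \{p_n + j \mid j \in J_x\}$.

  \emph{Claim 2:} there are $i_x \in I_x$ and $w_x < w'_x$ in $W_x$ such that
  \begin{equation}\label{equation:matching}
    \Phi_\sigma(i_x,w_y) \neq \Phi_\sigma(i_x,w'_y) \iff x = y\text{.}
  \end{equation}
  For $w < w'$ in $W_x$, the vector $(\Phi_\sigma(i,w') - \Phi_\sigma(i,w))_{i \in I_x}$ is a non-empty sum of distinct columns of a non-singular matrix. So
  we can choose $i(w,w') \in I_x$ at which this vector is non-zero. For cells $x \neq y$, colour $(\{w,w'\},w'') \in \binom{W_x}{2} \times W_y$ by
  $\Phi_\sigma(i(w,w'),w'')$, which is one of the values of $c$. Apply the Ramsey theorem to each ordered pair of cells in turn. We end with two-element
  subsets $\{w_x,w'_x\} \subseteq W_x$ on which all the colourings are constant. Then $i_x = i(w_x,w'_x)$ satisfies \eqref{equation:matching}.

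  Now let $\pi$ be a permutation of $\{1,\dots,k\}$. Consider the face $\sigma_\pi$ of $\sigma$ spanned by the $i_x$-th blocks and by the vertices $w_x,w'_x$,
  where $x$ runs through the cells $(r,\pi(r))$. Its vertices, in increasing order, form $k$ disjoint blocks of size $d$ followed by $k$ pairs. The $r$-th of
  these blocks comes from the cell $(r,\pi(r))$, and the $s$-th pair comes from the cell $(\pi^{-1}(s),s)$. Joining the $r$-th block with either vertex of the
  $s$-th pair gives two $d$-dimensional faces of $\sigma_\pi$. By \eqref{equation:matching}, the cocycle $c$ has different values on them if and only if $s =
  \pi(r)$. Hence the simplex $\sigma_\pi \in X_{(d+2)k-1}$ determines $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:categories}]
  For large $k$ we have $k! > C^{(d+2)k}$, so the first statement follows from Theorem \ref{theorem:any_degree}. The nerve of a category with $C$ morphisms
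  has at most $C^{q+1}$ simplices of dimension $q$.
\end{proof}

\subsection{Lower bound on the size of a cycle}\label{subsection:lower_bound_cycles}

Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and let $\det_n = \sum_\rho \sgn(\rho)\, e_{\rho(1)} \otimes \dots \otimes e_{\rho(n)}$. Han, Ju and Kim
proved that the rank of this tensor is at least $n^{n-1}/(n-1)!$, see \cite[Theorem 4.2]{han_ju_kim}.

\begin{corollary}\label{corollary:cycle_lower_bound}
  Let $c$ be a rational cocycle of degree $d \geq 2$. A rational cycle $z$ with $c^n(z) \neq 0$ has at least $n^{n-1}/(2^{n-1}(n-1)!)$ simplices.
\end{corollary}
\begin{proof}
  For any $n \times n$ matrix $A$, we have Glynn's identity \cite{glynn}
  \begin{equation*}
    2^{n-1}\sum_\rho \bigotimes_{i=1}^n A(i,\rho(i))\,e_{\rho(i)} = \sum_{\substack{\xi \in \{\pm 1\}^n \\ \xi_1 = 1}} \xi_1 \cdots \xi_n
    \bigotimes_{i=1}^n \Big(\sum_j \xi_j A(i,j)\,e_j\Big)\text{.}
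  \end{equation*}
  So the left-hand side has rank at most $2^{n-1}$. By Proposition \ref{proposition:sign}, the tensor $\det_n$ is a linear combination of such tensors, one
  for each simplex of $z$.
\end{proof}

Applying this to the singular complex of $\CP^n$, we get the lower bound in Theorem \ref{theorem:small_cycles}.

\section{Upper bound on the size of a cycle}\label{section:upper_bound}

Recall the complex $\Circ$ and the cocycle $\chi$ from Subsection \ref{subsection:circular}. In this section we prove the following.

\begin{proposition}\label{proposition:small_cycle}
  There is an integral $2n$-cycle $z$ in $\Circ$ with $\chi^n(z) = 1$ which has at most $e^n(\log_2 n + 3)^{2n}$ simplices.
\end{proposition}

We first construct cycles modulo $M$, using the cohomology of the group $\ZZ/M$. Then we check that, for suitable $M$, all of them are supported on one
small set.

\subsection{Cycles from cyclic groups}

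Let $m$ be the least integer with $Q = 2^m \geq 2n+1$, so $m \leq \log_2 n + 2$. Let $L \geq 1$ be arbitrary, and put $M = QL$. Let $G = \ZZ/M$ and $R =
\ZZ[G] = \ZZ[g]/(g^M-1)$, and let $\nu = 1 + g + \dots + g^{M-1}$.

Denote by $P$ the standard free resolution of $\ZZ$ over $R$, with $P_q = \ZZ[G^{q+1}]$. We identify $G$ with $\{0,\dots,M-1\}$. Given $(x_0,\dots,x_q) \in
G^{q+1}$, sort the indices by the values $x_i$, and put equal values in the order of the indices. The resulting circular order does not change when we
translate the tuple by an element of $G$. This gives a $G$-invariant chain map $\lambda$ from $P$ to the chain complex of $\Circ$.

Write $\langle x \rangle$ for the remainder of $x$ modulo $M$. By Equation \eqref{equation:inversions},
\begin{equation*}
  \chi(\lambda(x_0,x_1,x_2)) = \frac{\langle x_1 - x_0 \rangle + \langle x_2 - x_1 \rangle - \langle x_2 - x_0 \rangle}{M}\text{.}
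\end{equation*}
This is the cocycle of the extension $0 \to \ZZ \to \ZZ \to G \to 0$. Its $n$-th power generates $H^{2n}(G;\ZZ) \cong \ZZ/M$, see \cite[Chapters IV and
V]{brown}.

Let $E$ be the periodic resolution of $\ZZ$. It has $E_q = R$, and its differential is $g-1$ on the odd terms and $\nu$ on the positive even terms. Let
$\varphi \colon E \to P$ be any $R$-linear chain map preserving the augmentation, and put $z = \lambda(\varphi_{2n}(1))$. Then
\begin{equation}\label{equation:modular_cycle}
  \partial z \equiv 0 \pmod M\text{,} \qquad \gcd(\chi^n(z),M) = 1\text{.}
\end{equation}
Indeed, $\partial z = \lambda(\nu\varphi_{2n-1}(1)) = M\lambda(\varphi_{2n-1}(1))$. Moreover, $\varphi$ is a homotopy equivalence, so the number $\chi^n(z)$
generates $H^{2n}(\operatorname{Hom}_R(E,\ZZ)) = \ZZ/M$.

\begin{lemma}\label{lemma:short_steps}
  Let $S = \{0,1,\dots,L-1\} \cup \{L,2L,4L,\dots,2^{m-1}L\}$. For any $b_0,\dots,b_{2n} \in G$ we can choose $\varphi$ so that $\varphi_{2n}(1)$ is an
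  $R$-linear combination of tuples $(x_0,\dots,x_{2n})$ of the form
  \begin{equation*}
    x_i = b_i + s_1 + \dots + s_i\text{,} \qquad s_1,\dots,s_{2n} \in S\text{.}
  \end{equation*}
\end{lemma}
\begin{proof}
  We factor $\varphi$ through a complex obtained by Tate's method of adjoining variables \cite{tate}. Put $g_0 = g$ and $\nu_0 = 1 + g + \dots + g^{L-1}$.
  For $j \geq 1$ put $g_j = g^{2^{j-1}L}$ and $\nu_j = 1 + g_j$. Then
  \begin{equation*}
    \nu_j(g_j - 1) = g_{j+1} - 1\text{,} \qquad g_{m+1} = 1\text{,} \qquad \nu_0 \cdots \nu_m = \nu\text{.}
  \end{equation*}
  Consider the free graded-commutative $\QQ[G]$-algebra on variables $y_0,\dots,y_m$ of degree $1$ and $f_0,\dots,f_m$ of degree $2$. Set $y_{m+1} = 0$, and
  define a graded derivation by
  \begin{equation*}
    \partial y_j = g_j - 1\text{,} \qquad \partial f_j = \nu_j y_j - y_{j+1}\text{.}
  \end{equation*}
  The relations above give $\partial^2 = 0$. Let $F$ be the free $R$-module with the basis
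  \begin{equation*}
    y_{j_1} \cdots y_{j_r}\prod_{j=0}^m \frac{f_j^{\alpha_j}}{\alpha_j!}\text{,} \qquad j_1 < \dots < j_r\text{,}\quad \alpha_j \geq 0\text{.}
  \end{equation*}
  The boundary of a basis element is an integer combination of elements $g^s\beta$, where $s \in S$ and $\beta$ is a basis element. In particular, $F$ is a
  complex.

  The element $\gamma = \sum_{j=0}^m \nu_{j+1} \cdots \nu_m f_j$ satisfies $\partial\gamma = \nu y_0$, and $\gamma^k/k! \in F$. Hence
  \begin{equation*}
    \partial\Big(\frac{\gamma^{k+1}}{(k+1)!}\Big) = \nu\cdot\frac{y_0\gamma^k}{k!}\text{,} \qquad
    \partial\Big(\frac{y_0\gamma^k}{k!}\Big) = (g-1)\cdot\frac{\gamma^k}{k!}\text{.}
  \end{equation*}
  So we get a chain map $E \to F$ by sending $1 \in E_{2k}$ to $\gamma^k/k!$ and $1 \in E_{2k+1}$ to $y_0\gamma^k/k!$.

  Next we define an $R$-linear chain map $\psi \colon F \to P$ by induction on the degree. Put $b_i = 0$ for $i < 0$, and let $\psi(1) = (b_{2n})$. For a basis
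  element $\beta$ of degree $q \geq 1$, let $\psi(\beta)$ be obtained from $\psi(\partial\beta)$ by inserting $b_{2n-q}$ at the beginning of each tuple.
  Inserting a fixed element is a contracting homotopy of the augmented complex $P$, so $\partial\psi(\beta) = \psi(\partial\beta)$. By induction, $\psi(\beta)$
  is an integer combination of tuples with entries $b_{2n-q+i} + s_1 + \dots + s_i$, where $0 \leq i \leq q$ and $s_1,\dots,s_q \in S$. We take $\varphi$ to be
  the composition $E \to F \to P$.
\end{proof}

\subsection{Counting circular orders}

Let $\mathcal{W}$ be the set of sequences $w \in (\ZZ/Q)^{2n+1}$ with $w_0 = 0$ and all $w_i - w_{i-1}$ in $\{0,1,2,4,\dots,2^{m-1}\}$. It has $(m+1)^{2n}$
elements. For $v \in (\ZZ/Q)^{2n+1}$, consider the linear orders on $\{0,\dots,2n\}$ along which the representatives $v_i \in \{0,\dots,Q-1\}$ do not decrease.
Let $N(v)$ be their number, and let $\mathcal{A}(v) \subseteq \Circ_{2n}$ be the set of the corresponding circular orders.

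\begin{lemma}\label{lemma:offsets}
  There is an $a \in (\ZZ/Q)^{2n+1}$ such that the set $\mathcal{A} = \bigcup_{w \in \mathcal{W}}\mathcal{A}(a+w)$ has at most $e^n(m+1)^{2n}$ elements.
\end{lemma}
\begin{proof}
  The sum of $N(v)$ over all $v$ counts the ways to arrange $2n+1$ labelled objects in $Q$ ordered lists. So it is equal to $Q(Q+1)\cdots(Q+2n)$, and the mean
  of $N(v)$ is
  \begin{equation*}
    \prod_{i=0}^{2n}\Big(1 + \frac{i}{Q}\Big) \leq e^{n(2n+1)/Q} \leq e^n\text{.}
  \end{equation*}
  If $a$ is uniformly random, then so is each $a+w$. Hence the mean of $\sum_{w \in \mathcal{W}}N(a+w)$ is at most $e^n(m+1)^{2n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:small_cycle}]
  Fix $a$ and $\mathcal{A}$ as in Lemma \ref{lemma:offsets}. Notice that they do not depend on $L$.

  For a given $L$, apply Lemma \ref{lemma:short_steps} with $b_i = La_i$. The map $x \mapsto \lfloor x/L \rfloor$ from $G$ to $\ZZ/Q$ is non-decreasing on the
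  representatives. Adding $s < L$ to $x$ increases its value by $0$ or $1$ modulo $Q$, and adding $kL$ increases it by $k$. So this map sends every tuple from
  the lemma to a sequence $a+w$ with $w \in \mathcal{W}$. Since $\lambda$ is $G$-invariant, the chain $\lambda(\varphi_{2n}(1))$ is supported on $\mathcal{A}$.

  Consider the homomorphism
  \begin{equation*}
    \Psi \colon \ZZ[\mathcal{A}] \to \ZZ[\Circ_{2n-1}] \oplus \ZZ\text{,} \qquad z \mapsto (\partial z,\chi^n(z))\text{.}
  \end{equation*}
  By \eqref{equation:modular_cycle}, some multiple of the chain above is mapped to an element congruent to $(0,1)$ modulo $QL$. Hence the class of $(0,1)$ in
  the cokernel of $\Psi$ is divisible by every positive integer $L$. The cokernel is a finitely generated abelian group, so this class is zero. This means that
  there is a cycle $z$ supported on $\mathcal{A}$ with $\chi^n(z) = 1$. Finally, $m + 1 \leq \log_2 n + 3$.
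\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:small_cycles}]
  It remains to prove the upper bound. Let $Y$ be the $2n$-skeleton of $|\Circ|$. The class $[\chi] \in H^2(Y;\ZZ)$ is the pullback of the hyperplane class by a
  map $Y \to \CP^\infty$. By cellular approximation, we may assume that its image lies in $\CP^n$. The $n$-th power of the hyperplane class takes the value $1$
  on the image of the cycle from Proposition \ref{proposition:small_cycle}. So this image is a fundamental cycle.
\end{proof}

\section{Examples}

We end with some consequences and with two examples concerning the assumptions.

\begin{example}
  The following spaces have a non-nilpotent rational class of positive degree: $\CP^\infty$, the loop spaces $\Omega S^k$ for $k \geq 2$, and the classifying
  spaces of non-trivial compact connected Lie groups. By Corollary \ref{corollary:categories}, no finite category has the rational cohomology ring of any of
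  them. The same holds for any simplicial set with finitely many edges in which a simplex is determined by its consecutive edges.
\end{example}

\begin{example}\label{example:positive_characteristic}
  Let $p$ be a prime. The nerve of $\ZZ/p$ has $p^q$ simplices of dimension $q$. The cocycle $\chi\circ\lambda$ from Section \ref{section:upper_bound}, taken for
  $M = p$, has values $0$ and $1$ on it. Its class is non-nilpotent with coefficients in $\ZZ$ and in $\mathbb{F}_p$. So we cannot replace $\QQ$ by either of
  these rings in Theorems \ref{theorem:degree_two} and \ref{theorem:any_degree}. The proofs break down at the factors $(q!)^{q+1}$ and $(T!)^{k^2}$.
\end{example}

\begin{example}
  Let $X \subseteq \Circ$ consist of the faces of the simplices of the cycle from Proposition \ref{proposition:small_cycle}. Then $X$ has at most
  $2^{2n+1}e^n(\log_2 n + 3)^{2n}$ simplices in total, and $[\chi]^n \neq 0$ in $H^*(X;\QQ)$. Take $n = \lfloor \epsilon q\log q/\log\log q \rfloor$ with a fixed
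  $0 < \epsilon < 1/2$. The number of simplices is then at most $q^{(2\epsilon+o(1))q}$, which is less than $q!/300^q$ for large $q$. So the exponent $q(q+1)$ in
  Theorem \ref{theorem:degree_two} cannot be lowered to $O(q)$.
\end{example}

\end{document}
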